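\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\title{Shapley Value Fairness by Induction: A Last-Arrival Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents turn resources into value, one may ask that each receive her Shapley value in the welfare maximization game. Without money this can be impossible. Bei, Lu, Wu and Zhou proved that, for divisible goods and $n$ agents with concave valuations, all Shapley values can be met up to a factor of $\ln n+1$, and that a logarithmic loss is necessary.

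We prove their upper bound by a few lines of induction on $n$. A single welfare-maximizing allocation pays every agent for the orders in which she arrives last, and the instances with one agent fewer pay for all other orders. Changing the base case handles capped valuations with aggregate demand $D$. There we obtain the exact worst-case ratio $\sum_{j=1}^n\min\{D/n,1/j\}$, which lowers the known guarantee from $\ln D+2$ to $\ln D+1$. We also give short proofs of the lower bounds and of the refined bounds for linear valuations.
\end{abstract}

\section{Introduction}

How much of a shared resource does an agent deserve if some agents use it more productively than others? Cooperative game theory suggests an answer. Let the agents arrive in random order, and credit each with the expected rise in optimal welfare that her arrival causes. This credit is her \emph{Shapley value}~\cite{Shapley}. If money is available, the resource can be used efficiently and the credits settled in cash~\cite{Moulin}. Otherwise they have to be paid in kind.

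As an illustration, suppose that three laboratories share $18$ hours on a machine (Figure~\ref{fig:example}). Producing their Shapley values would take $27$ hours. No schedule can therefore give all of them more than two thirds of what they are owed.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|ccc|c|}
\hline
Laboratory & A & B & C & Total\\
\hline
Output per hour & 6 & 3 & 1 & \\
Shapley value & 78 & 24 & 6 & 108\\
Hours needed to produce it & 13 & 8 & 6 & 27\\
\hline
\end{tabular}
\caption{Three laboratories sharing 18 hours of machine time.}
\label{fig:example}
\end{figure}

Bei, Lu, Wu and Zhou~\cite{BLWZ} introduced \emph{Shapley Value Fairness} (SVF) to measure this shortfall. They call an allocation $\alpha$-SVF if nobody falls below her Shapley value divided by $\alpha$. Their main theorem says that concave valuations always admit $\alpha=\ln n+1$, and that the order $\ln n$ cannot be improved. The purpose of this paper is to give a simpler proof.

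\subsection{Our Results}

Write $H_n=1+\frac12+\dots+\frac1n\le\ln n+1$. The proof in~\cite{BLWZ} bounds each marginal contribution by the value of the bundle that the agent holds on arrival, and averages this bundle over all orders. The averaged bundles exceed the supply. A symmetry argument, carried out for each item and each arrival position, shows that the excess factor is $H_n$, and the bundles are then scaled down.

Our proof (Theorem~\ref{thm:upper}) keeps the first inequality and asks only who arrives \emph{last}. One welfare-maximizing allocation covers the last-place contributions of all $n$ agents at once. Since an agent is last with probability $1/n$, this allocation is needed with weight $1/n$. What remains is an average of instances with $n-1$ agents, which costs $H_{n-1}$ by induction. The proof has no infeasible bundles, no accounting by item or position, and no rescaling to restore feasibility.

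For capped valuations we start the same induction at a larger number of agents (Theorem~\ref{thm:capped}). The resulting ratio is at most $\ln D+1$, against $\ln D+2$ in~\cite{BLWZ}, and it is the exact worst case for every $n$ and $D$ (Theorem~\ref{thm:lower}). For linear valuations, one identity gives both refined upper bounds of~\cite{BLWZ}, and one instance shows that both are tight (Theorem~\ref{thm:linear}). This covers all of their worst-case bounds on the Shapley approximation ratio. Their sampling algorithm is a separate result that we do not revisit.

\subsection{Related Works}

Moulin~\cite{Moulin} applied the Shapley value to fair division with money. The model without money is from~\cite{BLWZ}, which contains the only earlier proof of the theorem that we know. Our hard instances are taken from that paper. The inequality that our proof shares with it is its Lemma~3.2, which is also the familiar fact that Clarke's pivot payments~\cite{Clarke} are nonnegative.

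Conditioning on the last arrival gives a classical recursion for the Shapley value; see Maschler and Owen~\cite{MO} and Hart and Mas-Colell~\cite{HM}. When unrolled, our first induction weights the optimal allocation of a coalition $S$ in proportion to $1/\bigl(|S|\binom{n}{|S|}\bigr)$. It thus reaches the same allocation as~\cite{BLWZ}, and what is new there is the argument. These weights are the coefficients of the Hart--Mas-Colell potential, whose harmonic sum is also used in cost sharing, for instance by Dobzinski and Ovadia~\cite{DO}. Finally, the game of a single linear item is the airport game of Littlechild and Owen~\cite{LO}. Everything we need from these works is proved below.

\section{Preliminaries}

A set $N=\{1,\dots,n\}$ of agents shares a set $M$ of $m$ divisible items, each in unit supply. An \emph{allocation} $\bx=(x_1,\dots,x_n)$ consists of bundles $x_i\in[0,1]^m$ with $\sum_i x_i=\one$. A weighted average of allocations is again an allocation. Each valuation $v_i:[0,1]^m\to\mathbb{R}_{\ge0}$ is concave, non-decreasing and continuous, with $v_i(\mathbf 0)=0$. The \emph{group welfare} of $S\subseteq N$ is
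\[
f(S)=\max_{\bx}\sum_{i\in S}v_i(x_i).
\]
By monotonicity, a nonempty $S$ attains this maximum by dividing everything among its own members. Hence deleting an agent from the instance leaves $f$ unchanged on the remaining coalitions.

\begin{definition}[Shapley Value Fairness]
Order the agents uniformly at random, and let $P_i$ be the set of agents before $i$. The Shapley value of $i$ is
\[
\phi_i=\E\bigl[f(P_i\cup\{i\})-f(P_i)\bigr].
\]
An allocation $\bx$ is $\alpha$-SVF if $\phi_i\le\alpha\, v_i(x_i)$ for all $i\in N$.
\end{definition}

\section{Shapley Value Fairness for Concave Valuations}

We prove the logarithmic guarantee, adapt the proof to capped valuations, and then show that both results are best possible.

\subsection{Logarithmic Approximation by Induction}

\begin{theorem}[Upper Bound]\label{thm:upper}
Every instance with $n$ agents and concave valuations has an $H_n$-SVF allocation, and hence a $(\ln n+1)$-SVF allocation.
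\end{theorem}

\begin{proof}
If $n=1$, give everything to the only agent. Let $n\ge2$, and let $\bx^*$ be an allocation attaining $f(N)$. Under $\bx^*$ the agents other than $i$ obtain $f(N)-v_i(x_i^*)$, and this is at most $f(N\setminus\{i\})$. So if $i$ arrives last, she contributes at most $v_i(x_i^*)$. If another agent $j$ arrives last, the expected contribution of $i$ is her Shapley value $\phi_i^{-j}$ in the instance without $j$. Therefore
\begin{equation}\label{eq:last}
\phi_i\le\frac1n\,v_i(x_i^*)+\frac1n\sum_{j\ne i}\phi_i^{-j}.
\end{equation}
By induction, the instance without $j$ has an $H_{n-1}$-SVF allocation $\bx^{-j}$, which we extend by giving $j$ nothing. Then
\[
\phi_i\le\frac1n\,v_i(x_i^*)+\sum_{j\in N}\frac{H_{n-1}}{n}\,v_i(x_i^{-j}).
\]
The weights on the right do not depend on $i$, and they sum to $\frac1n+H_{n-1}=H_n$. Let $\bx$ be the average of $\bx^*,\bx^{-1},\dots,\bx^{-n}$ with these weights. By concavity, the right side is at most $H_n\,v_i(x_i)$.
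\end{proof}

\subsection{Capped Concave Valuations}

Valuations are \emph{capped} if each agent has a demand vector $d_i\in(0,1]^m$ with $v_i(x)=v_i(\min\{x,d_i\})$, where the minimum is coordinatewise. Let $D=\max_{e\in M}\sum_i d_i(e)$, so that $D\le n$.

In any instance $f(S\cup\{i\})\le f(S)+v_i(\one)$, and so $\phi_i\le v_i(\one)$. If $D\le1$, meeting every demand is therefore $1$-SVF. For $1\le D\le n$, define
\[
H_{n,D}=\sum_{j=1}^n\min\Bigl\{\frac Dn,\frac1j\Bigr\}.
\]
Note that $H_{n,n}=H_n$. The function $t\mapsto\min\{D/n,1/t\}$ is positive and non-increasing. Comparing the sum with its integrals over $[1,n]$ and $[0,n]$ gives
\begin{equation}\label{eq:estimate}
\ln D+1-\frac Dn<H_{n,D}\le\ln D+1.
\end{equation}

\begin{theorem}[Capped Upper Bound]\label{thm:capped}
Every instance with capped concave valuations and $D\ge1$ has an $H_{n,D}$-SVF allocation, and hence a $(\ln D+1)$-SVF allocation.
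\end{theorem}

The first steps of the induction are the expensive ones, so we skip them and start from $s$ agents. This leaves a remainder, which the caps will let us pay cheaply.

\begin{lemma}\label{lem:remainder}
For integers $n\ge s\ge1$, every instance with $n$ agents has an allocation $\by$ with
\[
\phi_i\le(H_n-H_s)\,v_i(y_i)+\frac sn\,v_i(\one)\qquad\text{for all }i\in N.
\]
\end{lemma}

\begin{proof}
Fix $s$. For $n=s$ the claim is $\phi_i\le v_i(\one)$. For $n>s$, induction gives an allocation $\by^{-j}$ for the instance without $j$, which we again extend by giving $j$ nothing. By~\eqref{eq:last},
\[
\phi_i\le\frac1n\,v_i(x_i^*)+\sum_{j\in N}\frac{H_{n-1}-H_s}{n}\,v_i(y_i^{-j})+\frac{n-1}{n}\cdot\frac{s}{n-1}\,v_i(\one).
\]
The weights of $\bx^*$ and the $\by^{-j}$ sum to $H_n-H_s$. Take their weighted average as $\by$ and apply concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
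Let $\bz$ divide each item in proportion to the demands for it. Then $z_i\ge d_i/D$, so monotonicity and concavity give $v_i(z_i)\ge v_i(d_i)/D=v_i(\one)/D$. Lemma~\ref{lem:remainder} with $s=\lfloor n/D\rfloor$ now yields
\[
\phi_i\le(H_n-H_s)\,v_i(y_i)+\frac{sD}{n}\,v_i(z_i).
\]
The two weights sum to $H_{n,D}$, so the weighted average of $\by$ and $\bz$ is $H_{n,D}$-SVF.
\end{proof}

\paragraph{Remark.}
The caps were used only to find $\bz$. The guarantee therefore holds for any $D\in[1,n]$ such that some allocation gives every agent at least $v_i(\one)/D$.

\subsection{Matching Lower Bounds}

As in~\cite{BLWZ}, take a single item and valuations $v_i(x)=a_i\min\{x,d\}$, with slopes $a_i>0$ and a common demand $d\in(0,1]$. An $\alpha$-SVF allocation must have $\alpha x_i\ge\phi_i/a_i$ for all $i$. Summing over the agents gives
\begin{equation}\label{eq:need}
\alpha\ge\sum_{i\in N}\frac{\phi_i}{a_i}.
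\end{equation}

Without caps ($d=1$), let $a_i=\epsilon^i$ for a small $\epsilon>0$. With probability $1/i$, agent $i$ precedes all of $1,\dots,i-1$, and she then raises the welfare from at most $\epsilon a_i$ to $a_i$. So~\eqref{eq:need} gives $\alpha\ge(1-\epsilon)H_n$, and Theorem~\ref{thm:upper} is tight. The next lemma extends this calculation to caps and ties.

\begin{lemma}\label{lem:lower}
Suppose that all slopes are integer powers of some $\epsilon\in(0,1)$, and let $r_i=|\{j:a_j\ge a_i\}|$. Then every $\alpha$-SVF allocation has $\alpha\ge(1-\epsilon)\sum_i\min\{d,1/r_i\}$.
\end{lemma}

\begin{proof}
Fix $i$. The number $q$ of her predecessors with slope at least $a_i$ is uniform on $\{0,\dots,r_i-1\}$. The predecessors maximize their welfare by filling demands in order of decreasing slope, so these $q$ agents use $c(q)=\min\{qd,1\}$ of the item. The rest is idle or earns at most $\epsilon a_i$ per unit. Passing $\min\{d,1-c(q)\}=c(q+1)-c(q)$ of it to $i$ gains at least $(1-\epsilon)a_i$ per unit. Hence
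\[
\frac{\phi_i}{a_i}\ge\frac{1-\epsilon}{r_i}\sum_{q=0}^{r_i-1}\bigl(c(q+1)-c(q)\bigr)=(1-\epsilon)\min\Bigl\{d,\frac1{r_i}\Bigr\},
\]
and~\eqref{eq:need} completes the proof.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $1\le D\le n$ and $\alpha<H_{n,D}$. Some instance with $n$ agents, one item, capped linear valuations and aggregate demand $D$ has no $\alpha$-SVF allocation. In particular, this holds for $\alpha=\ln D$.
\end{theorem}

\begin{proof}
Take $d=D/n$ and $a_i=\epsilon^i$, so that $r_i=i$. The bound in Lemma~\ref{lem:lower} is $(1-\epsilon)H_{n,D}$, which exceeds $\alpha$ for small $\epsilon$. Finally, $\ln D<H_{n,D}$ by~\eqref{eq:estimate}.
\end{proof}

\section{Shapley Value Fairness for Linear Valuations}

Now let $v_i(x)=\sum_{e\in M}v_i(e)\,x(e)$. Suppose that the agents have at most $k$ distinct valuations, and that any two nonzero values for the same item are within a factor $\gamma\ge1$ of each other. The following is Theorem~4.1 of~\cite{BLWZ}, with explicit constants in the upper bound.

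\begin{theorem}\label{thm:linear}
For linear valuations, a $\min\{k,\ln\gamma+1,H_n\}$-SVF allocation can be computed in polynomial time. For all $k$, $\gamma$ and $n$, this ratio is optimal up to an absolute constant factor.
\end{theorem}

\begin{proof}
\textbf{Upper bound.}
Utilities, group welfare and Shapley values all add over items, so it suffices to treat one item, with slopes $a_i$. Agents of slope zero contribute nothing and do not affect the others, so we discard them. (If nobody is left, assign the item arbitrarily.)

Let $\alpha=\sum_i\phi_i/a_i$. The allocation $x_i=\phi_i/(\alpha a_i)$ is $\alpha$-SVF, and $\alpha\le H_n$ by~\eqref{eq:need} and Theorem~\ref{thm:upper}. Along any arrival order, the welfare $f(S)=\max_{i\in S}a_i$ passes through values $0=b_0<b_1<\dots<b_p$, and the agent who raises it to $b_t$ has slope $b_t$. Thus
\[
\alpha=\E\left[\sum_{t=1}^{p}\frac{b_t-b_{t-1}}{b_t}\right].
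\]
The sum has at most $k$ terms, each at most $1$, so $\alpha\le k$. For $t\ge2$ the $t$-th term is also at most $\ln(b_t/b_{t-1})$, so $\alpha\le1+\ln\gamma$.

To compute $\phi_i$, note that the welfare first reaches a level $u>0$ when the first agent with slope at least $u$ arrives. All such agents are equally likely to be first. This gives the airport formula~\cite{LO}
\[
\phi_i=\int_0^{a_i}\frac{du}{|\{j:a_j\ge u\}|},
\]
whose integrand is a step function with at most $n$ steps.

\medskip\noindent
\textbf{Lower bound.}
The instance that~\cite{BLWZ} uses for $k$ serves all three parameters. Let
\[
\ell=\min\bigl\{k,\ \lfloor\log_2\gamma\rfloor+1,\ \lfloor\log_2(n+1)\rfloor\bigr\}.
\]
For $t=1,\dots,\ell$, form a group of $2^{t-1}$ agents with slope $2^{-t}$, and put any remaining agents in the last group. There are $\ell\le k$ types, and the slopes are within a factor $2^{\ell-1}\le\gamma$. Each group outnumbers all earlier groups together, so it adds more than $1/2$ to $\sum_i1/r_i$. By Lemma~\ref{lem:lower} with $d=1$ and $\epsilon=1/2$, every allocation has ratio at least $\ell/4=\Omega(\min\{k,\ln\gamma+1,H_n\})$.
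\end{proof}

\section{Conclusion}

The logarithm in Shapley value fairness has a short explanation: the $n$-th agent adds at most $1/n$ to the worst-case ratio, because one allocation pays everybody for arriving last. The same recursion determines the worst case under bounded demands.

The proof of Theorem~\ref{thm:upper} uses concavity only to replace a weighted list of allocations by their average. If the list is kept as a lottery, the proof gives the factor $H_n$ in expectation for arbitrary monotone valuations over indivisible items. It would be interesting to know which ex-post guarantees such a lottery can offer as well.

\end{document}
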